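\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}
\newenvironment{customass}[1]{\renewcommand\theassumption{#1}\assumption}{\endassumption}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}

\title{Efficient Bayesian Inference on Volatility with Microstructure Noise and Misspecified Jumps of Finite or Infinite Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a L\'evy process observed at high frequency with Gaussian microstructure noise of unknown variance. Wang, Figueroa-L\'opez and Kuffner proved a Bernstein-von Mises (BvM) theorem for a quasi-posterior of the volatility that is shifted and tempered to match a given frequentist estimator. They assume that the jumps have Blumenthal-Getoor index below one and sixteen finite moments. We prove a BvM theorem for the ordinary marginal posterior. It needs no adjustment and no moment condition, the limiting variance is the inverse Fisher information of the model without jumps, and the prior on the jumps may be misspecified. A single prior, under which the jumps are stable, works for every L\'evy measure of index below one and for stable-like L\'evy measures of every index in $[1,2)$. For compound Poisson priors with bounded intensity, the theorem holds whenever the rate of jumps larger than $u$ is $o(1/(u\sqrt{\log(1/u)}))$, and this tail condition is optimal. All results also hold without noise.
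\end{abstract}

\textit{MSC 2020 subject classifications}: Primary 62M09; secondary 62F15, 62G20.

\textit{Keywords and phrases}: Bernstein-von Mises theorem, semiparametric efficiency, L\'evy process, infinite variation, microstructure noise

\section{Introduction}

Intraday returns mix three sources of variation: a diffusion, jumps of many sizes, and the frictions of trading. A basic model with all three is
\begin{equation}\label{model}
X_t=\mu t+\theta^{1/2}W_t+J_t,\qquad Y_{i/n}=X_{i/n}+\varepsilon_i,\quad i=0,\dots,n,
\end{equation}
where $W$ is a Wiener process, $J$ is an independent pure-jump L\'evy process with L\'evy measure $\nu$, and the $\varepsilon_i$ are noise variables with variance $v$. The target is $\theta$. The measure $\nu$ is an infinite-dimensional nuisance parameter, and its small jumps are easily mistaken for the diffusion.

The frequentist theory is well developed. Without jumps, and with Gaussian noise, the efficient asymptotic variance is $8\theta^{3/2}v^{1/2}n^{-1/2}$ \cite{GJ}. Without noise, thresholding is efficient when the Blumenthal-Getoor index of $J$ is below one \cite{CM}. Above one, the minimax rate deteriorates \cite{JR}, but efficiency is recovered if the small jumps are stable-like \cite{JT14,Mies,BFH}; see \cite{AJ07,BC} for likelihood theory. With both noise and jumps, rate-optimal estimators were obtained in \cite{JLK} for finite variation and in \cite{JT18} for stable-like jumps; see also \cite{Bull,Koike}.

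The usual Bayesian approach is to choose a family of jump distributions and sample from the posterior \cite{EJP,LWY}. The family is unlikely to contain the truth, and the effect of this on inference for $\theta$ is unclear. Martin, Ouyang and Domagni \cite{MOD} avoided the choice by leaving the jumps out of the likelihood and then correcting the location and scale of the resulting posterior. Wang, Figueroa-L\'opez and Kuffner \cite{WFK} extended this to infinite activity and noise, and theirs is the closest work to ours. Their BvM theorem with noise requires an index below one and a finite sixteenth moment, and it takes its center and variance from a separate frequentist estimator. A quasi-posterior for stable-driven equations, without a Brownian part or noise, is studied in \cite{JKM}. We know of no earlier BvM theorem for the ordinary posterior in model \eqref{model} with misspecified jumps.

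In this paper we show that the ordinary posterior needs no correction. Our contributions are as follows. First, on the whole range of \cite{WFK}, and without moments, the marginal posterior of $\theta$ is asymptotically normal, efficiently centered, and has variance $8\theta^{3/2}v^{1/2}n^{-1/2}$. This holds even for the Merton jump-diffusion prior. Second, a prior with a stable component extends the conclusion to stable-like jumps of every index below two, symmetric or not, and retains it for all jumps of index below one. Third, we determine the optimal tail condition for compound Poisson priors with bounded intensity. In particular, the natural guess that bounded variation suffices is false.

The model is described in \S\ref{sec:setup} and the prior in \S\ref{sec:prior}. In \S\ref{sec:compare} we compare our approach with the adjusted posterior and outline the proof. A general theorem is stated in \S\ref{sec:general}, the main results in \S\ref{sec:main}, and their limits in \S\ref{sec:limits}. We conclude in \S\ref{sec:conclusion}. All proofs are in the Appendix.

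\section{Model setup}\label{sec:setup}

The time horizon is one, which is no restriction after rescaling. Jumps of size at most one are compensated. The true parameters are $\theta_*>0$, $v_*$, $\mu_*$ and $\nu_*$, and $P_*$ is the true probability. The data are the increments $D=\Delta Y\in\mathbb{R}^n$, where $\Delta U=(U_{i/n}-U_{(i-1)/n})_{i\le n}$ for any process $U$.

\begin{customass}{(N)}
The $\varepsilon_i$ are i.i.d.\ $\N(0,v)$ and independent of $X$. One of two cases holds.
\begin{enumerate}
\item With noise: $v_*>0$ is unknown. We put $m=n^{1/2}$ and $V=8\theta_*^{3/2}v_*^{1/2}$.
\item Without noise: $v=0$ is known. We put $m=n$ and $V=2\theta_*^2$.
\end{enumerate}
\end{customass}

The Blumenthal-Getoor index of $\nu$ is $\inf\{p>0:\int_{|x|\le1}|x|^p\nu(dx)<\infty\}$. For $K\ge0$ and $\zeta=(c_l^+,c_l^-,\alpha_l)_{l\le K}$ with $c_l^\pm>0$ and $\alpha_l\in(0,2)$, let
\[
f_\zeta(x)=\sum_{l=1}^K\big(c_l^+1_{x>0}+c_l^-1_{x<0}\big)|x|^{-1-\alpha_l}.
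\]

\begin{customass}{(J)}
There are $K_*\ge0$ and $\zeta_*$, with largest index $\alpha_*$ ($\alpha_*=0$ if $K_*=0$), such that $\nu_*(dx)=f(x)dx+\nu'(dx)$, where:
\begin{enumerate}
\item $f\ge0$ vanishes outside $[-1,1]$, and $|f-f_{\zeta_*}|\le C|x|^{-1-\beta}$ on $[-1,1]$ for some $\beta<1$;
\item $\nu'$ is any L\'evy measure with index less than $\min(1,2-\alpha_*)$.
\end{enumerate}
\end{customass}

\begin{remark}
For $K_*=0$, (J) says exactly that the index of $\nu_*$ is below one, which is Assumption (JD) of \cite{WFK}. For $K_*=1$ it covers two-sided stable and tempered stable processes of every index, and the normal inverse Gaussian process. Large jumps are unrestricted.
\end{remark}

Write $D=G+H$, where $G=\Delta(\theta_*^{1/2}W+\varepsilon)$ and $H$ contains the drift and the jumps. Put $\gamma=(\theta,v)$. The Gaussian part has covariance $\Sigma_\gamma=n^{-1}\theta I+vL$, where $L$ is tridiagonal with entries $-1,2,-1$. The orthogonal matrix $P_n$ with entries $\sqrt{2/(n+1)}\sin(ik\pi/(n+1))$ diagonalizes $\Sigma_\gamma$, and the eigenvalues are $d_k(\gamma)/n$, where
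\[
d_k(\gamma)=\theta+4nv\sin^2\frac{k\pi}{2n+2}.
\]
Let $\Sigma_*$ and $d_k$ denote the true values. Comparison with integrals gives
\begin{equation}\label{sums}
\sum_kd_k^{-p}\asymp m\quad(p\ge1),\qquad \frac1{2m}\sum_kd_k^{-2}\to\frac1V.
\end{equation}
For $y\in\mathbb{R}^n$ let $\xi_k(y)=\sqrt n(P_ny)_k$, and define
\[
S_p(y)=\frac1m\sum_k\frac{\xi_k(y)^2}{d_k^p},\qquad
\tilde\theta_n(y)=\theta_*+\frac V2\Big(S_2(y)-\frac1m\sum_kd_k^{-1}\Big).
\]
Then $\tilde\theta_n(G)$ is the linearized maximum likelihood estimator of an oracle who has removed the drift and jumps and knows $v_*$. By \eqref{sums} and Lindeberg's theorem, $\sqrt m(\tilde\theta_n(G)-\theta_*)$ converges in law to $\N(0,V)$. This variance is optimal even for the oracle \cite{GJ}.

\section{The working model}\label{sec:prior}

The working model is \eqref{model} with a L\'evy measure $\lambda$ drawn from a prior whose support need not contain $\nu_*$. Let $p_{\gamma,\mu,\lambda}$ be the exact density of $D$ and $\Pi$ the prior. The marginal posterior of $\theta$ is
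\[
\Pi_n(B)=\frac1{\bar p(D)}\int1_B(\theta)\,p_{\gamma,\mu,\lambda}(D)\,d\Pi,\qquad \bar p=\int p_{\gamma,\mu,\lambda}\,d\Pi .
\]

\begin{customass}{(P)}
Under $\Pi$, the parameters $\theta,v,\mu,\lambda$ are independent. The prior of $\theta$ has a density $\pi$ on $(0,\infty)$ that is continuous and positive at $\theta_*$. In the case with noise, the same holds for $v$ at $v_*$. The prior of $\mu$ is arbitrary.
\end{customass}

The next assumption prevents the prior from imitating a Brownian motion with small jumps. Let $\Psi_\lambda(u)=\int(1-\cos ux)\lambda(dx)$, and fix a reference L\'evy measure $\nu_0$, which is zero unless stated otherwise. We write $\lambda\in\mathcal S(K,\beta,\delta,R)$ if $\Psi_\lambda(1)\le R$ and there are $a_l\in\mathbb{R}$ and $\alpha_l\in(0,2-\delta]$ such that
\begin{equation}\label{class}
\Big|\Psi_\lambda(u)-\Psi_{\nu_0}(u)-\sum_{l=1}^Ka_lu^{\alpha_l}\Big|\le R(1\vee u)^\beta,\qquad u\ge0 .
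\end{equation}

\begin{customass}{(S)}
There are constants $K\ge0$, $\beta\in[0,1)$ and positive functions $\delta,R$ of $\lambda$ such that $\lambda\in\mathcal S(K,\beta,\delta,R)$, $\Pi$-a.s. Moreover, $\int e^{R^p}d\Pi<\infty$ for all $0<p<1/(1-\beta)$, and $\int e^{\delta^{-p}}d\Pi<\infty$ for all $p>0$.
\end{customass}

The last assumption asks for some prior mass near the stable part $\zeta_*$ of (J).

\begin{customass}{(M)}
For each $A\ge1$ there are $C<\infty$ and $\beta<1$ such that, for all small $\eta>0$, the following has prior probability at least $\eta^C$. The measure $\lambda$ has a density $f_\lambda$ with $f_\lambda\ge1/C$ on $[-A,A]$, $\lambda(|x|>1)\le C$, and $|f_\lambda-f_\zeta|\le C|x|^{-1-\beta}$ on $[-1,1]$ for some $\zeta$ with $|\zeta-\zeta_*|\le\eta$.
\end{customass}

For $K_*=0$ we have $f_\zeta=0$, and (M) only asks that a fixed set have positive probability.

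\begin{example}[Compound Poisson]\label{ex:cp}
Let $\lambda=\Lambda F$, where $\Lambda>0$ has a gamma prior or a bounded prior. Let the jump law $F$ have an independent prior, parametric or not, that gives positive probability to laws with a positive continuous density. Merton's model is a special case. Then (S) holds with $K=0$, $\beta=0$, $R=2\Lambda$, and (M) holds for $K_*=0$.
\end{example}

\begin{example}[Stable]\label{ex:stable}
Let $f_\lambda=f_\zeta$ with $\zeta=(c^+,c^-,\alpha)$, so that $\Psi_\lambda(u)=au^\alpha$. Let $a$ have a gamma prior, let $c^+/(c^++c^-)$ be uniform, and let $\alpha$ have density proportional to $\exp(-e^{1/(2-\alpha)})$ on $(0,2)$, all independently. Then (S) holds with $K=1$, $\beta=0$, $R=a$, $\delta=2-\alpha$. Assumption (M) holds for $K_*=0$, and for $K_*=1$ with any $\zeta_*$.
\end{example}

\begin{example}[Tempered stable]
Let $f_\lambda(x)=f_\zeta(x)e^{-b_\pm|x|}$ for $\pm x>0$, where $(c^+,c^-,\alpha,b_+,b_-)$ has a positive continuous density on a compact box in $(0,\infty)^2\times(0,2)\times(0,\infty)^2$. Then (S) holds with constant $\delta$ and $R$. Assumption (M) holds for $K_*=1$ if $\zeta_*$ is interior to its range, and for $K_*=0$ if the box contains indices below one.
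\end{example}

\section{Comparison with the adjusted posterior}\label{sec:compare}

The adjusted posterior of \cite{WFK} starts from the Gaussian likelihood with $J$ omitted. It is shifted to a given estimator and tempered to have that estimator's asymptotic variance (Theorem 7.1 of the arXiv version). With noise, the estimator is the thresholded pre-averaging estimator of \cite{JLK}. For the customary triangular weight its asymptotic variance exceeds $V$ \cite{JLMPV}. The adjusted posterior is cheap to compute, but its efficiency and range of validity are those of the estimator.

For the ordinary posterior there are two difficulties. The likelihood has no closed form, and the posterior need not concentrate near $\nu_*$, which may lie outside the working model. We therefore do not expand the likelihood. A posterior draw splits the data as $D=g+h$, with a Gaussian part $g$ and a drift and jump part $h$. Given $h$, the posterior of $\theta$ is that of a Gaussian model, and its center is determined by $S_2(g)$. So it is enough to prove
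\begin{equation}\label{key}
S_2(g)-S_2(G)=o_P(m^{-1/2}).
\end{equation}
We expand the empirical characteristic function of the filtered data twice, once for $G+H$ and once for $g+h$, and compare the two expansions.

Several ingredients are borrowed. Transferring exponentially likely events from the prior to the posterior is a standard device of Bayesian nonparametrics \cite{GGV}. Eliminating stable terms by using frequencies in geometric progression is due to Jacod and Todorov \cite{JT14}. Our filter is the two-sided exponential pre-averaging weight, whose optimality is shown in \cite{Koike}. Lemma \ref{lem:small} is related to the Gaussian approximations of small jumps in \cite{CDM,JR}. None of these statistics is needed to compute $\Pi_n$.

\section{A semiparametric BvM theorem under misspecified jumps}\label{sec:general}

We say that \emph{the efficient BvM theorem holds} if
\begin{equation}\label{bvm}
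TV\Big(\Pi_n,\ \N\big(\tilde\theta_n(G),\,V/m\big)\Big)\xrightarrow{P_*}0 .
\end{equation}
In that case the posterior median $\hat\theta_n$ satisfies $\sqrt m(\hat\theta_n-\tilde\theta_n(G))\to0$ in probability. Hence $\hat\theta_n$ is an efficient estimator and can replace $\tilde\theta_n(G)$ in \eqref{bvm}. Equal-tailed credible intervals then have asymptotically exact coverage, and the same length to first order as those of the oracle.

Let $P_*^n$ be the true law of $D$, let $\bar P^n$ be the law with density $\bar p$, and let $\KL$ denote Kullback-Leibler divergence.

\begin{thm}\label{thm:general}
Assume (N), (P) and (S), with any reference measure $\nu_0$. Suppose that $\nu_*\in\mathcal S(K_*,\beta_*,\delta_*,R_*)$ for some constants with $\beta_*<1$ and $\delta_*>0$, and that $\Psi_{\nu_*}(u)=O(u^{\bar\alpha})$ as $u\to\infty$ for some $\bar\alpha\in[1,2)$. If, for some $\kappa>0$,
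\begin{equation}\label{evidence}
\KL(P_*^n\,\|\,\bar P^n)=O\big(m^{1-\bar\alpha/2-\kappa}\big),
\end{equation}
then the efficient BvM theorem holds.
\end{thm}

No identifiability of the coefficients in \eqref{class} is assumed, and no entropy bound on the prior.

\section{Bernstein-von Mises theorems}\label{sec:main}

Our main result replaces \eqref{evidence} by explicit conditions.

\begin{thm}\label{thm:main}
Assume (N) and (P). The efficient BvM theorem holds in each of the following cases.
\begin{enumerate}
\item[(i)] The true jumps satisfy (J), and the prior satisfies (S) and (M).
\item[(ii)] $\nu_*$ is any L\'evy measure of index below two, and $\lambda=\nu_*$ under the prior.
\end{enumerate}
\end{thm}

\begin{cor}
Assume (N) and (P). With the prior of Example \ref{ex:cp}, the efficient BvM theorem holds for every $\nu_*$ of index below one. With the single prior of Example \ref{ex:stable}, it holds for all these $\nu_*$, and also for every $\nu_*$ satisfying (J) with $K_*=1$ and any $\alpha_*\in(0,2)$.
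\end{cor}

\section{The limits of misspecification}\label{sec:limits}

Let $\bar\nu(u)=\nu(|x|>u)$ and $p_n(\nu)=E\,\Pi_n(\theta\le\theta_*)$, where the expectation is under the true parameters $(\gamma_*,\mu_*,\nu)$. The efficient BvM theorem implies $p_n(\nu_*)\to1/2$.

\begin{thm}\label{thm:sharp}
Assume (N) and (P). Suppose that $\lambda(\mathbb{R})\le\Lambda_0$, $\Pi$-a.s., for a constant $\Lambda_0$, and that (M) holds with $K_*=0$.
\begin{enumerate}
\item[(i)] The efficient BvM theorem holds whenever
\begin{equation}\label{tail}
u\sqrt{\log(1/u)}\;\bar\nu_*(u)\to0\qquad(u\downarrow0).
\end{equation}
\item[(ii)] Let $\varphi:(0,1)\to(0,\infty)$ be nonincreasing with $\limsup_{u\downarrow0}u\sqrt{\log(1/u)}\,\varphi(u)>0$. Then there is a L\'evy measure $\nu$ on $[-1,1]$ with $\bar\nu\le\varphi$ and $\int|x|\nu(dx)<\infty$ such that $\liminf_np_n(\nu)<1/2$.
\end{enumerate}
\end{thm}

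Thus \eqref{tail} is the best possible bound on the tail. It admits some processes of infinite variation, such as those with $\bar\nu_*(u)\sim1/(u\log(1/u))$, while the theorem fails for some processes of bounded variation. The next result shows that $\beta=1$ cannot be allowed in (J), and that a different prior would not help.

\begin{prop}\label{prop:bv}
Assume (N). Consider any prior for which the efficient BvM theorem holds at $\nu_*+\rho$ for every finite measure $\rho$, as in Theorem \ref{thm:main}(i). Then there is a measure $\rho$ on $[-1,1]$, with density at most $x^{-2}$ and $\int|x|\rho(dx)<\infty$, such that $\liminf_np_n(\nu_*+\rho)=0$.
\end{prop}

\section{Conclusion}\label{sec:conclusion}

The ordinary posterior of the volatility is efficient under a wide range of wrong jump models. If the true jumps have index below one, a jump-diffusion prior suffices. If they are stable-like of higher index, a stable component in the prior removes the bias.

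Three limitations remain. For $\alpha_*>1$, Assumption (J) allows a remainder of any index below one when it has a density bounded as in (J)-1, but an arbitrary remainder only of index below $2-\alpha_*$. We do not know whether this restriction is needed. We assume constant volatility and Gaussian noise, so the noise-free extension of \cite{WFK} to stochastic volatility is not covered. Finally, we do not address the cost of sampling from $\Pi_n$.

\appendix

\section{Preliminary lemmas}

The letters $c,C$ denote positive constants that do not depend on $n$, and $n$ is large. We write $\|y\|^2=y'\Sigma_*^{-1}y$, and $\phi_*$ for the $\N(0,\Sigma_*)$ density.

\subsection{From the prior to the posterior}

Throughout, $t=t_n$ satisfies $\log n=o(t)$ and $t\le m^{1/2}$. An event is \emph{$t$-certain} if its complement has probability at most $n^Ce^{-t}$. We use the entropy inequality
\begin{equation}\label{entropy}
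P(E)\le\frac{\KL(P\|P')+\log2}{\log(1/P'(E))}.
\end{equation}
It shows that an event that is $t$-certain under $P'$ has $P$-probability tending to one if $\KL(P\|P')=o(t)$.

Let $\PP$ be the law of the \emph{working variables} $(\gamma,\mu,\lambda,g,h)$. Here the parameters are drawn from $\Pi$ and, given the parameters, $g\sim\N(0,\Sigma_\gamma)$ and $h$ is an independent vector of drift and jump increments. Define $Q$ by drawing $(G,H)$ from the truth and then drawing the working variables from $\PP(\,\cdot\mid g+h=D)$. Under $Q$ we have $g+h=G+H$, and $\Pi_n$ is the conditional law of $\theta$ given $(G,H)$. The $Q$-law of the working variables has density $(dP_*^n/d\bar P^n)(g+h)$ with respect to $\PP$. Its divergence from $\PP$ is therefore $\KL(P_*^n\|\bar P^n)$. If this is $o(t)$, then events that are $t$-certain under $\PP$ have $Q$-probability tending to one.

If each coordinate of $\gamma$ lies between its true value and $1+1/n$ times that value, then $\Sigma_*\le\Sigma_\gamma\le(1+1/n)\Sigma_*$. The $\N(0,\Sigma_\gamma)$ density is then at least $e^{-1/2}\phi_*$. By (P), for any event $\mathcal E$ concerning only the working drift, L\'evy measure and jumps,
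\begin{equation}\label{lower}
\bar p(y)\ge cn^{-2}\,\PP(\mathcal E)\,E_{\PP}[\phi_*(y-h)\mid\mathcal E].
\end{equation}
We also use the following identity. If $U$ is a centered random vector and $x$ is deterministic, then
\begin{equation}\label{shift}
\KL(\Law(U+x)\|\N(0,\Sigma))=\KL(\Law(U)\|\N(0,\Sigma))+\tfrac12x'\Sigma^{-1}x .
\end{equation}

\subsection{The filtered data}

Without noise, put $\ell=0$ and $\omega_0=m^{1/2}/\theta_*$. With noise, let $\varrho\in(0,1)$ solve $\varrho+\varrho^{-1}=2+\theta_*/(nv_*)$, so that $1-\varrho\asymp m/n$, and put
\[
\ell=\lfloor(n/m)\log^2n\rfloor,\qquad \omega_j=\frac{m^{-1/2}\varrho^{|j|}}{v_*(\varrho^{-1}-\varrho)},\quad|j|\le\ell .
\]
In both cases $\omega_j\le C\sqrt m$ and $\sum_j\omega_j^2\asymp n$. For $i\in\mathcal I=\{\ell+1,\dots,n-\ell\}$, let $Z_i(y)=\sum_j\omega_jy_{i+j}$. A bar denotes the average over $\mathcal I$. Put
\[
\hat\phi(u)=\overline{e^{\ii uZ_i(D)}},\qquad B_\lambda(u)=\frac1n\sum_{|j|\le\ell}\Psi_\lambda(u\omega_j),\qquad \tau=\frac{t\log^4n}m .
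\]
Under the parameter $(\gamma,\mu,\lambda)$ we have $|Ee^{\ii uZ_i(h)}|=e^{-B_\lambda(u)}$. If $\Psi_{\nu_*}(u)=O(u^{\bar\alpha})$, then
\begin{equation}\label{Bstar}
\sup_{0\le u\le1}B_{\nu_*}(u)\le Cm^{\bar\alpha/2-1}\log^2n .
\end{equation}

Split $\mathcal I$ into residue classes modulo $2\ell+2$. Each class has at least $cm/\log^2n$ elements, and within a class the pairs $(Z_i(g),Z_i(h))$ are i.i.d. Let $F_i$ be a function of the $i$th pair with $|F_i|\le2$. Bernstein's inequality in each class shows that, $t$-certainly,
\begin{equation}\label{bern}
|\overline{F_i}-EF_i|\le C\big(\sqrt{\tau E|F_i|^2}+\tau\big).
\end{equation}

\begin{lem}\label{lem:cf}
Fix $C_0$, $\eta>0$, and integers $k_0$ and $p_0\ge2$ with $(2p_0+2)\eta>1$. Let $u_k=2^km^{-\eta}$ for $0\le k\le k_0$. Let $D=g+h$ be generated by any parameter $(\gamma,\mu,\lambda)$ with $\theta,v\le C_0$. Then, $t$-certainly, $|\hat\phi(u_k)|=e^{-B_\lambda(u_k)}+o(1)$ for all $k$, and there are numbers $b_p$, not depending on $k$, such that
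\begin{equation}\label{expansion}
-\log|\hat\phi(u_k)|=B_\lambda(u_k)+\frac{u_k^2}2S_2(g)+\sum_{p=2}^{p_0}b_pu_k^{2p}+O\big(\sqrt{\tau B_\lambda(u_k)}+\tau\big)
\end{equation}
whenever $|\hat\phi(u_k)|\ge1/2$. All bounds are uniform in the parameter.
\end{lem}

\begin{proof}
Write $Z_i=Z_i(g)$. All the bounds below hold $t$-certainly.

\emph{Step 1: $\overline{Z_i^2}=S_2(g)+O(\tau)$.} Let $y=m^{-1/2}\Sigma_*^{-1}g$, so that $S_2(g)=n^{-1}\sum_{i=1}^ny_i^2$. Since $\Sigma_\gamma\le C\Sigma_*$ and the entries of $P_n$ are $O(n^{-1/2})$, \eqref{sums} gives $\mathrm{Var}(y_i)\le Cm^{-1}(\Sigma_*^{-1})_{ii}\le C$.

Without noise, $Z_i=y_i$. With noise, let $w^{(i)}$ be the vector with entries $m^{1/2}\omega_j$ at the positions $i+j$, and let $e_i$ be the $i$th unit vector. By the choice of $\varrho$, the vector $\Sigma_*w^{(i)}-e_i$ has at most four nonzero entries, each of order $m\varrho^\ell$. This is smaller than any power of $1/n$. As $\Sigma_*^{-1}$ has operator norm at most $n/\theta_*$, the same is true of $\mathrm{Var}(Z_i-y_i)$.

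Thus $\mathrm{Var}(Z_i)\le C$, and Gaussian tail bounds give $\max_iy_i^2\le Ct$ and $\max_{\mathcal I}|Z_i-y_i|\le n^{-2}$. The claim follows because $t\ell/n\le\tau$.

\emph{Step 2: the Gaussian part.} Let $Z_i^\circ=Z_i1_{|Z_i|\le\log n}$ and $T_i=Z_i^21_{|Z_i|>\log n}$. For small $c$ we have $Ee^{cT_i}\le1+1/n$. Chernoff's bound in each residue class gives $\overline{T_i}=O(\tau)$. In particular, the fraction of indices with $Z_i\ne Z_i^\circ$ is $O(\tau)$. By symmetry and Hoeffding's inequality, $(\overline{Z_i^\circ})^2=O(\tau)$. So the empirical variance of the $Z_i^\circ$ is $S_2(g)+O(\tau)$.

The entire function $\phi^\circ(z)=\overline{e^{\ii zZ_i^\circ}}$ satisfies $|\phi^\circ(z)-1|\le1/2$ for $|z|\le1/(3\log n)$. Apply Cauchy's estimates to $\log\phi^\circ$. For real $u$, the real part of $\log\phi^\circ(u)$ is even in $u$, and its quadratic coefficient is minus half the empirical variance. Therefore
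\[
-\log|\phi^\circ(u_k)|=\frac{u_k^2}2S_2(g)+\sum_{p=2}^{p_0}b_pu_k^{2p}+O(\tau)+O\big((u_k\log n)^{2p_0+2}\big).
\]
The last term is $O(1/m)$. Also $\phi^\circ(u_k)=1+o(1)$ and $\overline{e^{\ii u_kZ_i}}=\phi^\circ(u_k)+O(\tau)$.

\emph{Step 3: the jumps.} Let $\chi=Ee^{\ii u_kZ_i(h)}$ and $F_i=e^{\ii u_kZ_i}(e^{\ii u_kZ_i(h)}-\chi)$. Then $EF_i=0$ and $E|F_i|^2=1-|\chi|^2\le1\wedge2B_\lambda(u_k)$. By \eqref{bern},
\[
|\hat\phi(u_k)|=e^{-B_\lambda(u_k)}|\phi^\circ(u_k)|+O\big(\sqrt{\tau(1\wedge B_\lambda(u_k))}+\tau\big).
\]
This gives the first assertion. Taking logarithms gives the second.
\end{proof}

\subsection{Reduction to \eqref{key}}

For use in Appendix \ref{app:limits}, the next lemma does not require $G$ to be Gaussian.

\begin{lem}\label{lem:reduce}
Assume (N), (P) and $\Psi_{\nu_*}(u)=O(u^{\bar\alpha})$ with $\bar\alpha<2$. Let $D=G+H$, where $G$ is independent of $H$, $\KL(\Law(G)\|\N(0,\Sigma_*))=o(t)$, and $\tilde\theta_n(G)-\theta_*=O_P(m^{-1/2})$. Suppose that $\KL(P_*^n\|\bar P^n)=o(t)$ and $Q(\Psi_\lambda(1)\le m^{1/2})\to1$. Then:
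\begin{enumerate}
\item[(a)] for some $C_0$, $Q(\theta\le C_0,\ |v-v_*|\le C_0m^{-3/4})\to1$;
\item[(b)] if \eqref{key} holds under $Q$, then \eqref{bvm} holds.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Under any parameter, $\mathrm{Var}\,Z_i(g)\ge\theta\sum_j\omega_j^2/n\ge c\theta$. So by \eqref{bern}, $|\hat\phi(1)|\le e^{-c\theta}+o(1)$ is $t$-certain under $\PP$. Under the true parameter with Gaussian $G$, \eqref{bern} and \eqref{Bstar} show that $|\hat\phi(1)|\ge c$ is $t$-certain. By \eqref{entropy}, both statements hold with $Q$-probability tending to one. Hence $\theta\le C_0$.

With noise, the $D_i$ are $1$-dependent. Hoeffding's inequality gives, $t$-certainly under any parameter,
\[
\Big|\frac1n\sum_ie^{\ii D_i}\Big|=\exp\Big(-v-\frac{\theta/2+\Psi_\lambda(1)}n\Big)+O\big(\sqrt{t/n}\big).
\]
Compare this statement for the working and the true parameter. Since $n=m^2$, we get $|v-v_*|\le Cm^{-3/4}$.

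(b) For $\theta,v\le C$ and $p\in\{2,3\}$, Bernstein's inequality for weighted $\chi^2$ sums and \eqref{sums} give, $t$-certainly,
\begin{equation}\label{Sp}
S_p(g)=\frac1m\sum_k\frac{d_k(\gamma)}{d_k^p}+O(m^{-1/4}).
\end{equation}
So \eqref{Sp} holds with $Q$-probability tending to one. Note that $d_k(\gamma)=d_k+\theta-\theta_*+O(d_k|v-v_*|)$. By \eqref{key} and the assumption on $\tilde\theta_n(G)$, we have $S_2(g)=m^{-1}\sum_kd_k^{-1}+O_Q(m^{-1/2})$. Thus \eqref{Sp} with $p=2$ gives $\theta-\theta_*=O_Q(m^{-1/4})$. With $p=3$ it then gives $S_3(g)\to2/V$ in $Q$-probability.

Given $(G,H,v,\mu,\lambda,h)$, the $Q$-law of $\theta$ has density proportional to $\pi(\vartheta)e^{l(\vartheta)}$, where
\[
l(\vartheta)=-\frac12\sum_k\Big(\log d_k(\vartheta,v)+\frac{\xi_k(g)^2}{d_k(\vartheta,v)}\Big),\qquad g=D-h .
\]
Its mass outside $U_n=\{|\vartheta-\theta_*|\le m^{-1/8}\}$ tends to zero in probability, because $Q(\theta\notin U_n)\to0$. On $U_n$ we have $d_k(\vartheta,v)=d_k(1+o_Q(1))$ uniformly in $k$ and $\vartheta$. Hence, uniformly on $U_n$,
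\[
l''(\vartheta)=\sum_k\Big(\frac1{2d_k(\vartheta,v)^2}-\frac{\xi_k(g)^2}{d_k(\vartheta,v)^3}\Big)=-\frac mV(1+o_Q(1)).
\]
By (a) and \eqref{key},
\[
l'(\theta_*)=\frac12\Big(mS_2(g)-\sum_kd_k^{-1}\Big)+O_Q(m|v-v_*|)=\frac mV\big(\tilde\theta_n(G)-\theta_*\big)+o_Q(\sqrt m).
\]
Put $z=\sqrt m(\vartheta-\theta_*)$ and $\Delta_n=\sqrt m(\tilde\theta_n(G)-\theta_*)=O_Q(1)$. On $U_n$ the conditional density of $z$ is proportional to
\[
(1+o_Q(1))\exp\Big\{\frac{z(\Delta_n+o_Q(1))}V-\frac{z^2(1+o_Q(1))}{2V}\Big\},
\]
with all remainders uniform in $z$. By dominated convergence, the total variation distance of the conditional law of $z$ from $\N(\Delta_n,V)$ tends to zero in probability. Averaging over $(v,\mu,\lambda,h)$ given $(G,H)$ proves \eqref{bvm}.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

Decrease $\kappa$ if necessary so that $\kappa<1-\bar\alpha/2$, and put $t=m^{1-\bar\alpha/2-\kappa/2}$. Then $\KL(P_*^n\|\bar P^n)=o(t)$ and $t\le m^{1/2-\kappa/2}$. By (S) and Markov's inequality, for every fixed $\eta>0$ the event
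\[
R\le m^{(1-\beta)(1/2-\kappa/4)},\qquad\delta\ge m^{-\eta}
\]
is $t$-certain under $\PP$. So Lemma \ref{lem:reduce} applies, and it remains to prove \eqref{key}.

Put $N=K+K_*$. Summing \eqref{class} over the filter, for both $\lambda$ and $\nu_*$, gives for $0\le u\le1$
\begin{equation}\label{diffB}
B_\lambda(u)-B_{\nu_*}(u)=\sum_{l=1}^NA_lu^{\alpha_l}+O\big((Rm^{\beta/2-1}+m^{(\beta_*\vee0)/2-1})\log^2n\big),
\end{equation}
with real coefficients $A_l$ and $\alpha_l\le2-m^{-\eta}$. There is $\kappa'>0$, not depending on $\eta$, such that the following three quantities are $O(e_n)$ with $e_n=m^{-1/2-\kappa'}$: the remainder in \eqref{diffB}, $\tau$, and $\sqrt{\tau B_*}$, where $B_*=\sup_{u\le1}B_{\nu_*}(u)$. For the last one, \eqref{Bstar} gives $\tau B_*\le Cm^{-1-\kappa/2}\log^6n$. Fix $\eta$ with $(2N+2)\eta<\kappa'$. Then fix $p_0$ as in Lemma \ref{lem:cf}, and let $k_0=N+p_0-1$.

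Apply Lemma \ref{lem:cf} to the true parameter. By \eqref{Bstar}, $|\hat\phi(u_k)|\to1$, and \eqref{expansion} holds for $(G,\nu_*)$. By Lemma \ref{lem:reduce}(a) and \eqref{entropy}, \eqref{expansion} also holds for $(g,\lambda)$, with $Q$-probability tending to one. The two expansions have the same left side. Subtracting them, we get
\begin{equation}\label{compare}
B_\lambda(u_k)-B_{\nu_*}(u_k)+\sum_{p=1}^{p_0}c_p4^{pk}=O(\mathsf E),\qquad0\le k\le k_0,
\end{equation}
where
\[
c_1=\frac{u_0^2}2\big(S_2(g)-S_2(G)\big),\qquad \mathsf E=\sqrt{\tau B}+e_n,\qquad B=\max_kB_\lambda(u_k).
\]
With $q_l=2^{\alpha_l}\in(1,4-cm^{-\eta}]$, \eqref{diffB} turns this into
\[
\sum_{l=1}^NA_lu_0^{\alpha_l}q_l^k+\sum_{p=1}^{p_0}c_p4^{pk}=O(\mathsf E),\qquad0\le k\le k_0 .
\]

Fix $p$, and consider the polynomial
\[
\mathsf P(x)=\prod_{l}(x-q_l)\prod_{p'\ne p}(x-4^{p'}).
\]
It has degree $k_0$ and bounded coefficients, and $|\mathsf P(4^p)|\ge cm^{-N\eta}$. Multiply the $k$th equation by the coefficient of $x^k$ and sum over $k$. Only the term $c_p\mathsf P(4^p)$ remains on the left. Hence
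\[
|c_p|\le Cm^{N\eta}\mathsf E\qquad\text{for every }p .
\]
Inserting this in \eqref{compare} gives $B\le B_*+Cm^{N\eta}(\sqrt{\tau B}+e_n)$, and so $B\le2B_*+Cm^{2N\eta}e_n$. It follows that $\mathsf E\le Cm^{N\eta}e_n$. Finally,
\[
|S_2(g)-S_2(G)|=2m^{2\eta}|c_1|\le Cm^{(2N+2)\eta}e_n=o(m^{-1/2}).\qquad\qed
\]

\section{Proof of Theorem \ref{thm:main}}

Let $F(p,q)=p\log(p/q)-p+q$, so that $0\le F(p,q)\le(p-q)^2/q$. Split $[0,1]$ at sampling times into blocks of length between $1/m$ and $4/m$. Let $\mathrm{osc}_b(x)$ be the oscillation of a function $x$ on the closed block $b$.

\begin{lem}\label{lem:small}
Let $G\sim\N(0,\Sigma_*)$. Let $M,M'$ be centered pure-jump L\'evy processes, independent of $G$, with jumps bounded by $am^{-1/2}$, where $a\ge1$. Let their variances at time one be $s,s'\le1/8$. For any deterministic function $x$,
\[
\KL\big(\Law(G+\Delta M+\Delta x)\,\|\,\Law(G+\Delta M')\big)\le Ce^{Ca^2}m(s^2+s'^2)+Cm\sum_b\mathrm{osc}_b(x)^2 .
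\]
\end{lem}

\begin{proof}
For a block $[\sigma,\sigma']$, reveal $X_{\sigma'}-X_\sigma$ and, in the case with noise, the variables $Y_{i/n}-X_\sigma$ for $\sigma<i/n\le\sigma'$. These vectors are independent across blocks, and together with $\varepsilon_0$ they determine $D$. It therefore suffices to add up the divergences of the at most $m$ blocks.

Standardize the vector of one block so that its Gaussian part has the standard normal law $P_0$. Adding a path $x$ to $X$ shifts this vector linearly, by a vector of squared length at most $Cm\,\mathrm{osc}_b(x)^2$. To see this, absorb the linear interpolant of $x$ in the Brownian motion and the rest in the noise. This costs at most $m\,\mathrm{osc}_b(x)^2/\theta_*$ and $C(n/m)\mathrm{osc}_b(x)^2/v_*$, respectively, and $n/m=m$ in the case with noise.

Let $z$ be the shift due to $M$, and let $M^*=\sqrt m\sup_{r\in[\sigma,\sigma']}|M_r-M_\sigma|$. Then $Ez=0$ and $|z|\le CM^*$. By Doob's inequality, $E|z|^2\le Cs$ and $P(M^*>1)\le4s$. The strong Markov property gives $P(M^*>k(1+a))\le(4s)^k$. So the event $\mathcal G=\{M^*\le2(1+a)\}$ has probability at least $3/4$, and
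\[
E[(1+|z|^2)1_{\mathcal G^c}]\le Ca^2s^2 .
\]
Let $P_z$ be the law of the shifted vector, $P_z^{\mathcal G}$ its law given $\mathcal G$, and $z_1,z_2$ independent copies of $z$ given $\mathcal G$. Using $e^y\le1+y+y^2e^{|y|}$ and $E[z1_{\mathcal G}]=-E[z1_{\mathcal G^c}]$,
\[
\chi^2(P_z^{\mathcal G}\|P_0)=Ee^{z_1'z_2}-1\le|Ez_1|^2+e^{Ca^2}(E|z_1|^2)^2\le Ce^{Ca^2}s^2 .
\]
By convexity,
\[
\KL(P_z\|P_0)\le\chi^2(P_z^{\mathcal G}\|P_0)+\tfrac12E[|z|^21_{\mathcal G^c}]\le Ce^{Ca^2}s^2.
\]
The same holds for $M'$, with $s'$. By \eqref{shift}, adding $x$ increases the bound by at most $Cm\,\mathrm{osc}_b(x)^2$.

Let $p$ and $q$ be the $P_0$-densities of the block vector under $M+x$ and under $M'$. Since $M'$ is centered, Jensen's inequality gives $q\ge e^{-Cs'}\ge c$. For $q\ge c$ we have
\[
F(p,q)\le C\big(F(p,1)+F(q,1)\big).
\]
Indeed, if $p,q\le2$, use $F(p,q)\le(p-q)^2/c$ and $F(y,1)\ge(y-1)^2/4$ on $[0,2]$. Otherwise $F(p,1)+F(q,1)$ is at least a constant multiple of $1+p+p\log_+p+q$, which dominates $F(p,q)$. Integrating with respect to $P_0$ completes the proof.
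\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (ii), take $\nu_0=\nu_*$ and $K=K_*=0$ in Theorem \ref{thm:general}. Use \eqref{lower} with $\mathcal E=\{|\mu|\le C\}$. A bounded change of drift costs $O(1)$, since $\|n^{-1}\mathbf1\|^2\le1/\theta_*$ for the vector $\mathbf1$ of ones. So the divergence in \eqref{evidence} is $O(\log n)$.

We turn to (i). Given that there is no jump larger than $A\ge1$, the pair $(G,H)$ has the law corresponding to the restriction of $\nu_*$ to $[-A,A]$. This event has probability tending to one as $A\to\infty$. We may therefore assume that $\nu_*$ is supported in $[-A,A]$.

By (J), $\int(|x|^b\wedge1)|\nu_*(dx)-f_{\zeta_*}(x)dx|<\infty$ for some $b\in(0,1)$. Since $1-\cos ux\le2(1\vee u)^b(|x|^b\wedge1)$, the conditions on $\nu_*$ in Theorem \ref{thm:general} hold with $\bar\alpha=\alpha_*\vee1$. It remains to verify \eqref{evidence}.

Let $\mathcal E$ be the event in (M), with $A+1$ and $\eta=n^{-2}$, intersected with $\{|\mu|\le C\}$. Its prior probability is at least $n^{-C}$. By \eqref{lower} and convexity, it suffices to bound the divergence of $P_*^n$ from $p_{\gamma_*,\mu,\lambda}$ uniformly on $\mathcal E$.

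Put $\epsilon=m^{-1/2}$, and take a common exponent $\beta\in(0,1)$ in (J) and (M). If $\alpha_*<1$, we enlarge $\beta$ so that $\beta>\alpha_*$, move $f$ into $\nu'$, and set $f=0$. In all cases there is $\beta'<2-\bar\alpha$ such that $\Gamma:=\nu'(|x|>\epsilon)\le C\epsilon^{-\beta'}$. Moreover,
\begin{gather}
|f-f_\lambda|\le C|x|^{-1-\beta}\quad\text{for }\epsilon<|x|\le1,\label{ff}\\
\int_{|x|\le\epsilon}x^2|\nu_*-\lambda|(dx)\le C\epsilon,\qquad\int_{\epsilon<|x|\le1}|x|\,|\nu_*-\lambda|(dx)\le C.\label{mom}
\end{gather}
Here replacing $\zeta$ by $\zeta_*$ changes $f_\zeta$ by $O(1)$ on $\epsilon<|x|\le1$, and changes $x^2f_\zeta$ by $O(n^{-2})$ in $L^1[-1,1]$.

Let $M^0,M,M'$ be independent centered pure-jump L\'evy processes whose L\'evy measures are the restrictions to $[-\epsilon,\epsilon]$ of $\nu_*\wedge\lambda$, $(\nu_*-\lambda)^+$ and $(\lambda-\nu_*)^+$. The true and the working drift and jump processes can be written as
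\[
M^0_r+M_r+J^*_r+b_*r\qquad\text{and}\qquad M^0_r+M'_r+J^\lambda_r+br,
\]
where $J^*$ and $J^\lambda$ are the sums of the jumps larger than $\epsilon$. By \eqref{mom}, $|b-b_*|\le C$, and $M,M'$ have variances $O(m^{-1/2})$.

Obtain $\tilde J$ from $J^*$ by moving each jump that comes from $\nu'$ away from zero by an independent uniform amount in $(0,1/n)$. Its L\'evy density on $|x|>\epsilon$ is $f+f'$, where $f'\le n\Gamma$, $\int f'=\Gamma$, and $f'$ vanishes outside $[-A-1,A+1]$. Put $x_r=J_r^*-\tilde J_r+(b_*-b)r$. The number of moved jumps is Poisson with mean $\Gamma$, so
\[
E\,m\sum_b\mathrm{osc}_b(x)^2\le Cm(\Gamma+\Gamma^2)n^{-2}+C\le C .
\]
Condition on $M^0$ and on the compound Poisson part, which is $\tilde J$ for the truth and $J^\lambda$ for the working model. The chain rule, convexity in $x$, and Lemma \ref{lem:small} with $a=1$ give
\[
\KL(P_*^n\|p_{\gamma_*,\mu,\lambda})\le\KL(\Law(\tilde J)\|\Law(J^\lambda))+C=\int_{|x|>\epsilon}F(f+f',f_\lambda)\,dx+C .
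\]
Since $\partial_pF(p,q)=\log(p/q)$, and $(f+f')/f_\lambda\le n^C$ where $f'>0$, the integral is at most
\[
\int_{\epsilon<|x|\le1}\frac{(f-f_\lambda)^2}{f_\lambda}\,dx+\lambda(|x|>1)+C\Gamma\log n .
\]
If $\alpha_*<1$, the first term is $O(\epsilon^{-\beta})$, by \eqref{ff} with $f=0$. If $\alpha_*\ge1$, then $f_\lambda\ge c|x|^{-1-\alpha_*}$ on $\epsilon<|x|\le1$, and the first term is $O((1+\epsilon^{\alpha_*-2\beta})\log n)$. In both cases the whole bound is $O(\epsilon^{-b'})$ for some $b'\in(0,2-\bar\alpha)$. This proves \eqref{evidence}.
\end{proof}

\section{Proofs of Theorem \ref{thm:sharp} and Proposition \ref{prop:bv}}\label{app:limits}

Put $\mathsf A=n^{-1}\Sigma_*^{-2}$, so that $mS_2(y)=y'\mathsf Ay$.

\begin{lem}\label{lem:sparse}
Let the prior be as in Theorem \ref{thm:sharp}, and let $\nu_*$ have compact support and satisfy \eqref{tail}. Let $D=G+H$, where $G$ is centered and independent of $H$, $\KL(\Law(G)\|\N(0,\Sigma_*))\le m^{1/4}$, and $\tilde\theta_n(G)-\theta_*=O_P(m^{-1/2})$. Then \eqref{bvm} holds.
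\end{lem}

\begin{proof}
We first show that $r_n:=E\,\KL(\Law(D\mid H)\|\bar P^n)=o(\sqrt m)$. Let $u=\sqrt{\log m/m}$. By \eqref{tail},
\[
\bar\nu_*(u)=o\big(\sqrt m/\log n\big),\qquad\int_{|x|\le u}x^2\nu_*(dx)=o(m^{-1/2}),\qquad\int_{u<|x|\le1}|x|\nu_*(dx)=O(\log n).
\]
Fix the true jump path, and let $N$ be its number of jumps larger than $u$. Let $\mathcal E$ be the event that $|\mu|\le C$ and that the working process has exactly $N$ jumps, each matching one of these in its sampling interval and, up to $1/n$, in its size. By (M), $\PP(\mathcal E)\ge c(cn^{-2})^N/N!$. Hence
\[
E\log(1/\PP(\mathcal E))\le C(1+\bar\nu_*(u))\log n=o(\sqrt m).
\]
On $\mathcal E$, the vector $H-h$ is the sum of three terms. The compensated small jumps have expected squared norm $\sum_kd_k^{-1}\int_{|x|\le u}x^2\nu_*(dx)=o(\sqrt m)$. The drift has squared norm $O(\log^2n)$. The errors in the jump sizes have squared norm at most $N^2/(n\theta_*)$, which has bounded mean. Now \eqref{lower}, convexity and \eqref{shift} give $r_n=o(\sqrt m)$.

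Choose $t=o(\sqrt m)$ with $r_n+m^{1/4}=o(t)$. By convexity $\KL(P_*^n\|\bar P^n)\le r_n$, so Lemma \ref{lem:reduce} applies. Furthermore, the $Q$-law of $H$ together with the working variables has divergence $r_n$ from $\Law(H)\otimes\PP$. So events that are $t$-certain under this product also have $Q$-probability tending to one.

The Poisson tail bound $(e\Lambda_0/k)^k$ shows that, $t$-certainly, the working process has at most $k=\lceil Ct/\log n\rceil$ jumps. Let $\mathcal U$ be the union of the subspaces spanned by $H$, $\mathbf1$ and $k$ unit vectors. There are at most $n^k$ of them.

Let $y\sim\N(0,\Sigma_\gamma)$ be independent of $H$, with $\Sigma_\gamma\le C\Sigma_*$. For fixed $z$, both $y'\Sigma_*^{-1}z$ and $y'\mathsf Az$ have variance at most $C\|z\|^2$. On each subspace, the squared norms of these two linear functionals are therefore stochastically dominated by $C\chi^2_{k+2}$. A union bound shows that, $t$-certainly,
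\[
|y'\Sigma_*^{-1}z|+|y'\mathsf Az|\le C\sqrt t\,\|z\|\qquad\text{for all }z\in\mathcal U .
\]
By \eqref{entropy} and Lemma \ref{lem:reduce}(a), this holds for both $y=g$ and $y=G$, with $Q$-probability tending to one. Take $z=g-G=H-h\in\mathcal U$. Then $\|z\|^2=(g-G)'\Sigma_*^{-1}z\le C\sqrt t\|z\|$, and so
\[
m|S_2(g)-S_2(G)|=|(g+G)'\mathsf Az|\le Ct=o(\sqrt m).
\]
This is \eqref{key}, and Lemma \ref{lem:reduce}(b) completes the proof.
\end{proof}

Theorem \ref{thm:sharp}(i) follows from Lemma \ref{lem:sparse}, after truncating the large jumps as in the proof of Theorem \ref{thm:main}. For the negative results, $G$ is again the Gaussian part.

\begin{lem}\label{lem:bias}
Let $M=M^{(n)}$ be as in Lemma \ref{lem:small}, with $a^2=O(\log n)$ and $\sqrt m\,s\to b<\infty$. Then $\sqrt m\big(\tilde\theta_n(G+\Delta M)-\tilde\theta_n(G)\big)\to b$ in probability.
\end{lem}

\begin{proof}
Write $y=\Delta M$. The quantity in question is $\frac V{2\sqrt m}(2G'\mathsf Ay+y'\mathsf Ay)$. By \eqref{sums},
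\[
E(G'\mathsf Ay)^2=s\sum_kd_k^{-3}=O(\sqrt m),\qquad E\,y'\mathsf Ay=s\sum_kd_k^{-2}=\frac{2b}V\sqrt m+o(\sqrt m).
\]
The $y_i$ are i.i.d., with variance $s/n$ and fourth cumulant at most $a^2s/(mn)$. Also $\mathsf A_{ii}\le Cm$ and $\mathrm{tr}\,\mathsf A^2\le Cn^2m$. Hence $\mathrm{Var}(y'\mathsf Ay)\le Cs^2m+Ca^2sm=o(m)$.
\end{proof}

Suppose now that the data are $G+\Delta M+H$, and that \eqref{bvm} holds with center $\tilde\theta_n(G+\Delta M)$. Then Lemma \ref{lem:bias} gives
\begin{equation}\label{pn}
E\,\Pi_n(\theta\le\theta_*)\to\Phi\big(-b/\sqrt{2V}\big),
\end{equation}
where $\Phi$ is the standard normal distribution function. Next, let $\rho$ be a symmetric L\'evy measure on $[-1,1]$. Adding $\rho$ to $\nu$ changes the law of $D$ by a divergence of at most $n\int x^2\rho(dx)/(2\theta_*)$, by convexity. By Pinsker's inequality,
\begin{equation}\label{later}
|p_n(\nu+\rho)-p_n(\nu)|\le C\Big(n\int x^2\rho(dx)\Big)^{1/2}.
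\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
There are $c_0>0$ and a sequence of values $u\downarrow0$ along which $\varphi(u)\ge2\Gamma(u)$, where $\Gamma(u)=c_0/(u\sqrt{\log(1/u)})$. Let $\rho_u$ put mass $\Gamma(u)/2$ on each of $\pm u$. For a small $\eta>0$, let $n(u)$ be the least $n\ge9$ with $\eta\sqrt{\log m/m}\le u$.

At $n=n(u)$, the compound Poisson process $M$ with L\'evy measure $\rho_u$ has $a\sim\eta\sqrt{\log m}$ and $\sqrt m\,s\to b:=\sqrt2c_0\eta$. If $\eta$ is small enough, Lemma \ref{lem:small} gives $\KL(\Law(G+\Delta M)\|\Law(G))\le m^{1/4}$. By Lemma \ref{lem:bias}, we can apply Lemma \ref{lem:sparse} with $G+\Delta M$ in place of $G$. So by \eqref{pn}, for every finite L\'evy measure $\nu^\circ$ on $[-1,1]$,
\[
p_{n(u)}(\nu^\circ+\rho_u)\to\Phi\big(-b/\sqrt{2V}\big)=:p<1/2 .
\]
Choose $u_1>u_2>\cdots$ inductively from the sequence, and write $n_k=n(u_k)$ and $\rho_k=\rho_{u_k}$. Take $u_k$ so small that
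\begin{gather*}
|p_{n_k}(\rho_1+\dots+\rho_k)-p|\le2^{-k},\qquad\Gamma(u_k)\ge2\Gamma(u_{k-1}),\\
\int|x|\rho_k(dx)\le2^{-k},\qquad n_{k-1}\int x^2\rho_k(dx)\le2^{-k}.
\end{gather*}
Let $\nu=\sum_k\rho_k$. Then $\int|x|\nu(dx)\le1$. For $u_{k+1}\le u<u_k$ we have $\bar\nu(u)\le2\Gamma(u_k)\le\varphi(u)$. By \eqref{later}, $p_{n_k}(\nu)\to p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bv}]
Fix $k\ge1$, and put $a_k=k2^k$ and $u=a_km^{-1/2}$. Let $\rho_{k,n}$ have constant density on $u\le|x|\le2u$, with $\int x^2\rho_{k,n}(dx)=km^{-1/2}$. This density equals $\frac3{14}2^{-k}u^{-2}\le x^{-2}$, and $\int|x|\rho_{k,n}(dx)\le2^{-k}$.

For the corresponding process $M$, Lemma \ref{lem:small} shows that $\KL(\Law(G+\Delta M)\|\Law(G))$ is bounded in $n$. By \eqref{entropy}, the convergence \eqref{bvm} at $\nu_*+\rho^\circ$, for any finite $\rho^\circ$, persists when $G$ is replaced by $G+\Delta M$. Thus \eqref{pn} gives
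\[
p_n(\nu_*+\rho^\circ+\rho_{k,n})\to\Phi\big(-k/\sqrt{2V}\big)\qquad(n\to\infty).
\]
Choose $n_k$ inductively, so large that the measures $\rho_k=\rho_{k,n_k}$ have disjoint supports in $[-1,1]$, that $n_{k-1}\int x^2\rho_k(dx)\le2^{-k}$, and that
\[
p_{n_k}(\nu_*+\rho_1+\dots+\rho_k)\le\Phi\big(-k/\sqrt{2V}\big)+2^{-k}.
\]
By \eqref{later}, $\rho=\sum_k\rho_k$ satisfies $p_{n_k}(\nu_*+\rho)\to0$.
\end{proof}

\end{document}
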